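# Exact minimax rates for constant and time-varying coefficients in partially observed nonlinear ordinary differential equation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ordinary differential equation (ODE) models with any number of unknown constants, initial values and time-varying coefficients, when only some outputs are measured with noise. For every structurally identifiable rational model, we determine the minimax rate for each coefficient, hidden state and derived quantity. Let $N_j$ be the number of output derivatives needed to recover the $j$th derivative of the target when the current state is given. If the time-varying coefficients have smoothness $s$ above an explicit threshold, the pointwise minimax rate near a generic parameter is $n^{-\kappa}$, where
$$\kappa=\min\Big\{\frac12,\ \min_{j\ge0}\frac{s+j}{2s+2N_j+1}\Big\}.$$
Thus the Jacobian matrices used to test identifiability also determine the attainable accuracy. One penalized least squares estimator, which does not use these matrices, attains all the rates at once. Its local mean squared error is within a factor $1.25$ of the minimax value, and it is semiparametrically efficient for the constants. When the target is identifiable but the rest of the model need not be, root-$n$ estimation is possible exactly when $N_j<j$ for all $j$. The results are applied to an HIV model and to an epidemic model with unknown transmission and reporting rates.

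## 1. Introduction

ODE models are a standard description of viral infections, epidemics, drug kinetics and biochemical networks. Their coefficients often change over time, because treatment, behavior or the environment changes, and usually only a few state variables can be measured. One then needs to know which unknowns can be recovered, how accurately, and by what method.

The first question is that of structural identifiability, for which there are general algebraic tests [Ljung and Glad (1994), Miao et al. (2011), Martinelli (2022)]. These tests concern noiseless data. Accuracy under noise, called practical identifiability, is usually assessed numerically for each model [Wieland et al. (2021)]. Statistical theory is well developed when all coefficients are constant [Ramsay et al. (2007), Qi and Zhao (2010), Gugushvili and Klaassen (2012)], but much less so when some are unknown functions.

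We consider the model
$$x'(t)=f\{x(t),\eta(t)\},\qquad y(t)=h\{x(t),\eta(t)\},\qquad 0\le t\le1. \tag{1.1}$$
Here $x\in\mathbb R^D$ is the state, $\eta\in\mathbb R^m$ is the vector of time-varying coefficients, $y\in\mathbb R^K$ is the measured output, and $f,h$ are known rational functions. An unknown constant is a coordinate of $x$ with derivative zero. The parameter is $\theta=(\xi,\eta)$, where $\xi$ lists the unknown coordinates of $x(0)$. For a rational function $\varphi$ and a time $t_0\in(0,1]$, the target is
$$\Phi(\theta)=\varphi\{x(t_0),\eta(t_0)\}.$$
It may be a constant, a time-varying coefficient, a hidden state or a quantity such as a reproduction number.

Chen and Wu (2008) estimated time-varying coefficients from smoothed derivatives. Xue, Miao and Wu (2010), whose work is our starting point, studied sieve least squares for one such coefficient with known initial values. They state that it is estimated in $L^2$ at the rate of ordinary nonparametric regression, and that the constants are asymptotically normal if a certain covariance matrix is nonsingular. Their argument handles the solution at time $t$ as a function of the value $\eta(t)$. However, the solution depends on $\eta$ through an integral, which damps oscillations, so the problem is ill posed. For a scalar linear convolution equation, Abramovich, Pensky and Rozenholc (2013) found the resulting minimax rates. For nonlinear ODEs, Song et al. (2026) bound the error in the fitted objective, which does not give a rate for the coefficient.

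Related work on nonlinear inverse problems gives rates for penalized least squares [Nickl, van de Geer and Wang (2020)] and efficiency when an information equation is solvable [Monard, Nickl and Paternain (2021)]. Baek and Papagiannouli (2024) obtain valid credible intervals without that condition. They use a regularized representer like ours and assume a stability estimate of the kind proved in Lemma 4 below. Liu, Chang and Hu (2026) find minimax rates for functionals in the Darcy equation. We know of no earlier result that determines minimax rates for a general class of nonlinear ODE models with time-varying coefficients.

Our main result, Theorem 4.1, does this for all identifiable models (1.1). It allows several coupled coefficients, unknown initial values, and isolated times at which the rank test degenerates. The chain of subspaces behind the formula comes from control theory [Di Benedetto, Grizzle and Moog (1989)]. We also use the theory of minimax linear estimation [Li (1982), Donoho (1994)] and the passage from linear to nonlinear stability of Stefanov and Uhlmann (2009).

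Section 2 defines the integers that govern the rates. Section 3 treats a single identifiable target in an arbitrary model. Section 4 gives the exact rates and the efficiency theorem. Section 5 contains two examples, Section 6 is a discussion, and the Appendix contains the proofs.

## 2. Identifiability of ODE models

Let $\mathbb F$ be the field of real rational functions of the symbols $x,\eta,\eta',\ldots$. We differentiate its elements along (1.1), replacing $x'$ by $f$. Then $y^{(i)}$ and $\varphi^{(j)}$ have entries in $\mathbb F$. Their differentials lie in the $\mathbb F$-vector space with basis $dx,d\eta,d\eta',\ldots$, on which we set $(dg)'=d(g')$. A vector symbol stands for all its components. Put
$$\mathcal X=\operatorname{span}\{dx\},\qquad \mathcal Y_i=\operatorname{span}\{dy,\ldots,dy^{(i)}\},\qquad \mathcal Y_{-1}=0,\qquad \mathcal Y=\bigcup_i\mathcal Y_i .$$

**Definition 1.** The target is *identifiable* if $d\varphi\in\mathcal Y$. The model is *identifiable* if every coordinate of $x$ and $\eta$ is.

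This is the usual rank test for generic local identifiability. It says that $\varphi$ is algebraic over the field generated by the outputs and their derivatives [Diop and Fliess (1991)].

**Definition 2.** The *recovery orders* of the target are
$$N_j=\min\{i\ge-1:\ d\varphi^{(j)}\in\mathcal X+\mathcal Y_i\},\qquad j\ge0 .$$
We write $e=\max_j(N_j-j)$ and $a=\min\{j:N_j\ge0\}$. For $s>1/2$, define
$$\kappa=\min\Big\{\frac12,\ \min_{j\ge0}\frac{s+j}{2s+2N_j+1}\Big\}. \tag{2.1}$$

Thus $N_j$ is the least $i$ for which appending $\varphi^{(j)}$ to $(y,\ldots,y^{(i)})$ does not increase the rank of the Jacobian with respect to $(\eta,\eta',\ldots)$. Note that $e\ge-1$, and that $\kappa=1/2$ exactly when $e<0$.

If $m=1$, let $q$ be the first order at which an output derivative involves $\eta$. Then $\mathcal X+\mathcal Y_i=\operatorname{span}\{dx,d\eta,\ldots,d\eta^{(i-q)}\}$. Hence $N_j=q+j-a$ for $j\ge a$, and
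$$\kappa=\min\Big\{\frac12,\frac{s+a}{2s+2q+1}\Big\}. \tag{2.2}$$
For $m>1$, the first derivative of $\varphi$ that involves $\eta$ need not determine the rate; see Section 5.2.

For an identifiable target, choose $r\ge0$ with $d\varphi\in\mathcal Y_r$ and $\mathcal X\cap\mathcal Y\subset\mathcal Y_r$. If the model is identifiable, require also $d\eta\in\mathcal Y_r$. Put
$$J=r+1,\qquad L=2r+1 .$$
By Lemma 1, only $j\le J$ matter in Definition 2.

The proofs use finitely many linear relations among differentials, listed as (I1)–(I4) in the Appendix. They are found by Gaussian elimination, and their coefficients depend only on the *jet* $(x,\eta,\ldots,\eta^{(L)})$. Let $\Delta$ be a nonzero polynomial in the jet that is divisible by their denominators and by the numerators of the two minors in (I3). Write $\Delta_\theta(t)$ for its value along the solution with parameter $\theta$.

**Definition 3.** A parameter is *admissible* if its solution exists on $[0,1]$ and avoids the poles of $f,h,\varphi$. It is *$\mu$-regular* if, in addition, $\sum_{i\le\mu}|\Delta_\theta^{(i)}(t)|>0$ on $[0,1]$.

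At a regular parameter, $\Delta_\theta$ has finitely many zeros. Regularity is an open condition, and it is generic in the following sense.

**Proposition 1.** *Let $\mu=\deg\Delta$, and let $(x(0),\eta)$ be admissible with $\eta\in C^{L+\mu+2}$. Perturb $x(0)$ by a vector and $\eta$ by a polynomial of degree at most $L+1$. Lebesgue almost every sufficiently small perturbation is $\mu$-regular.*

## 3. ODE models with an identifiable target

Write $\|\cdot\|_i$ for the norm of the Sobolev space $H^i[0,1]$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product. Let $\mathbb H^i$ be the space of parameters with norm $\|\theta\|_i^2=|\xi|^2+\|\eta\|_i^2$. The coefficients belong to $H^\sigma$ for an integer $\sigma$. Throughout,
$$s=\sigma-\tfrac12,$$
which is their Hölder exponent.

### 3.1. Measurement model and estimator

The data are
$$Y_i=y_\theta(i/n)+\varepsilon_i,\qquad i=1,\ldots,n, \tag{3.1}$$
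with independent $N(0,I_K)$ errors. A known nonsingular covariance can be absorbed into $h$. For $\theta_0\in\mathbb H^\sigma$ and a fixed $R>0$, define
$$\mathcal B(\zeta)=\{\theta:\|\theta-\theta_0\|_\sigma\le R,\ \|\theta-\theta_0\|_1\le\zeta\},\qquad \mathcal R_n(\mathcal B)=\inf_{\tilde\Phi}\sup_{\theta\in\mathcal B}\big[E_\theta\{\tilde\Phi-\Phi(\theta)\}^2\big]^{1/2}.$$
The infimum is over all estimators.

Suppose that the target is identifiable and $\Delta_{\theta_0}(t_0)\ne0$. The Appendix shows that, near $(\theta_0,t_0)$,
$$\varphi=\Psi_0[y],\qquad \varphi^{(J)}=\Psi_J[y], \tag{3.2}$$
where $\Psi_0$ is a smooth function of $y,\ldots,y^{(r)}$ and $\Psi_J$ is a smooth function of $y,\ldots,y^{(J+e)}$. We extend both to have compact support.

Choose $W\in C_c^\infty(-1,0)$ with integral one and vanishing moments of orders $1,\ldots,\sigma+J$. Put $\bar W(t)=2W(2t)-W(t)$. For $j\le J$, let $\bar W^{[j]}$ be its compactly supported $j$-fold antiderivative. A subscript $\lambda$ denotes rescaling, as in $W_\lambda(t)=\lambda W\{\lambda(t-t_0)\}$. Scales run through $\lambda_0,2\lambda_0,4\lambda_0,\ldots$, where $\lambda_0$ is a large constant, and $I=[t_0-1/\lambda_0,t_0]$.

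Let $\bar Y$ equal $Y_i$ on $((i-1)/n,i/n]$. With $\Lambda=n^{1/(2s)}$, put
$$\hat y(t)=\int\bar Y(\tau)\,\Lambda W\{\Lambda(\tau-t)\}\,d\tau,\qquad t\in I .$$
Our estimator, an undersmoothed plug-in estimator in the spirit of Goldstein and Messer (1992), is $\Gamma(\hat y)$, where
$$\Gamma(g)=\langle\Psi_0[g],W_{\lambda_0}\rangle+\sum_{\lambda<\lambda_1}(-\lambda)^{-J}\langle\Psi_J[g],\bar W^{[J]}_\lambda\rangle .$$
We take $\lambda_1\asymp n^{1/(2s)}$ if $e<0$, and $\lambda_1\asymp n^{1/(2s+2a+2e+1)}$ otherwise.

### 3.2. Asymptotic properties

We use the following assumptions.

- **A1.** The target is identifiable.
- **A2.** The parameter $\theta_0\in\mathbb H^\sigma$ is admissible, and $\sigma\ge2L+7$.
- **A3.** We have $\Delta_{\theta_0}(t_0)\ne0$, and $\Phi$ is not constant on any neighborhood of $\theta_0$.

**Theorem 3.1.** *Assume A1–A3, and fix a sufficiently small $\zeta>0$. If $e<0$, then $\mathcal R_n\{\mathcal B(\zeta)\}\asymp n^{-1/2}$. If $e\ge0$, then $\kappa<1/2$ and*
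$$n^{-\kappa}\lesssim\mathcal R_n\{\mathcal B(\zeta)\}\lesssim n^{-(s+a)/(2s+2a+2e+1)}. \tag{3.3}$$
*The estimator $\Gamma(\hat y)$ attains the upper bounds.*

A constant parameter has $N_j=-1$ for all $j$. Every identifiable constant is therefore root-$n$ estimable, even if the time-varying coefficients and the other constants are not identifiable. For $m=1$, the two sides of (3.3) agree by (2.2).

**Remark 1.** Without further identifiability, the rate can be slower than $n^{-\kappa}$. Take $x_1'=\eta_1$, $x_2'=\eta_2$, $y=(x_1,\beta\eta_1+x_2)$ and $\varphi=\eta_1$, near the point where $\beta=1$ and all other unknowns vanish. Here $N_0=0$ and $N_j=j+1$ for $j\ge1$, so $\kappa>s/(2s+3)$.

Let $w$ be a bump at $t_0$ with integral zero, width $1/\lambda$ and height $c\lambda^{-s}$. The choices $(\beta,\eta_1)=(1,w)$ and $(1+c,w/(1+c))$ give outputs at $L^2$ distance $O(\lambda^{-s-3/2})$. The two-point argument then gives the lower bound $n^{-s/(2s+3)}$, which is the right side of (3.3).

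## 4. ODE models in which all unknowns are identifiable

### 4.1. Measurement model and estimator

The data still follow (3.1). For a search set $\Theta$, consider the penalized least squares criterion
$$\Xi_n(\theta)=\sum_{i=1}^n|Y_i-y_\theta(i/n)|^2+R^{-2}\|\theta\|_\sigma^2,\qquad\theta\in\Theta\cap\mathbb H^\sigma .$$
Let $\hat\theta_n$ be any estimator in this set with $\Xi_n(\hat\theta_n)\le\inf\Xi_n+o(1)$ outside an event of probability $o(1/n)$, uniformly in the true parameter. Put $\hat\Phi_n=\Phi(\hat\theta_n)$. The penalty does not depend on $n$, on the target or on the recovery orders.

This definition allows numerical error. Replacing $y_\theta$ by a numerical solution with error $o(1/n)$, uniformly on $\Theta$, changes $\Xi_n$ by $o(1)$ outside an event of exponentially small probability. Since splines are dense in $H^\sigma$, one may also minimize over a sufficiently fine spline sieve.

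Let $T_\theta$ and $\ell_\theta$ be the derivatives at $\theta$ of $y_\theta$ and $\Phi(\theta)$. With $|g|_n^2=n^{-1}\sum_i|g(i/n)|^2$, define
$$\|v\|_{n,\theta}^2=n|T_\theta v|_n^2+R^{-2}\|v\|_\sigma^2,\qquad \omega_n(\theta)=\sup_{\|v\|_{n,\theta}\le1}|\ell_\theta(v)| .$$
Thus $\omega_n$ is the standard error given by the penalized information operator.

### 4.2. Asymptotic properties

We need three more assumptions.

- **B1.** Either (a) the model is identifiable, or (b) every unknown coordinate of $x(0)$ is an identifiable constant and there is an identity $d\eta=S\,dx+\sum_iS_i\,dy^{(i)}$ whose coefficients have no poles along the solution at $\theta_0$. In case (b), $r,L,\Delta$ are chosen as described in the Appendix.
- **B2.** The parameter $\theta_0\in\mathbb H^\sigma$ is $\mu$-regular, and $\sigma\ge2L+2\mu+7$.
- **B3.** The set $\Theta$ consists of admissible parameters, is bounded in $\mathbb H^{\sigma-2}$ and closed in $\mathbb H^1$, and contains an $\mathbb H^{\sigma-2}$-neighborhood of $\theta_0$. No other point of $\Theta$ has output $y_{\theta_0}$.

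Case B1(b) covers models that become identifiable once their initial state is known. Assumption B3 excludes distant exact fits. Under B1 and B2, it holds for every sufficiently small closed $\mathbb H^{\sigma-2}$-ball around $\theta_0$, by (A.9).

**Theorem 4.1.** *Assume A3 and B1–B3, and fix a sufficiently small $\zeta>0$. With $\kappa$ given by (2.1),*
$$\mathcal R_n\{\mathcal B(\zeta)\}\asymp\sup_{\theta\in\mathcal B(\zeta)}\big[E_\theta\{\hat\Phi_n-\Phi(\theta)\}^2\big]^{1/2}\asymp n^{-\kappa}.$$

The lower bound holds on every $\mathbb H^\sigma$-neighborhood of $\theta_0$, so the rate is the same on all small Sobolev balls. The theorem includes $t_0=1$, which is estimation in real time. The next result applies also at the zeros of $\Delta_{\theta_0}$.

**Theorem 4.2.** *Assume B1–B3 and $\ell_{\theta_0}\ne0$. Put $\omega_n=\omega_n(\theta_0)$ and $\mathcal B_n=\mathcal B(n^{-1/4})$.*

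*(i) The estimator is locally minimax within the factor $1.25$:*
$$\limsup_n\omega_n^{-2}\sup_{\theta\in\mathcal B_n}E_\theta\{\hat\Phi_n-\Phi(\theta)\}^2\le1,\qquad\liminf_n\omega_n^{-2}\mathcal R_n(\mathcal B_n)^2\ge0.8 .$$

*(ii) Let $V=\sup_{v\neq0}\ell_{\theta_0}(v)^2/\|T_{\theta_0}v\|_0^2$ be the semiparametric variance bound. If $V<\infty$, then $n\omega_n^2\to V$ and, under $\theta_0$,*
$$\sqrt n\{\hat\Phi_n-\Phi(\theta_0)\}\xrightarrow{d}N(0,V).$$
*The bound is finite for every constant parameter, and whenever $e<0$ and $\Delta_{\theta_0}(t_0)\ne0$.*

*(iii) Under $\theta_0$, the interval $\hat\Phi_n\pm z_{1-\alpha/2}\,\omega_n(\hat\theta_n)$ has asymptotic coverage at least $1-\alpha$.*

**Remark 2.** A smoothness threshold growing linearly in $L$ is unavoidable. The model $y_1^{(q)}=\eta$, $y_2^{(q)}=\beta+\eta^2$, with unknown initial values, is identifiable with $L=2q+1$ and $\mu=0$. Compare $\theta_0=0$ with
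$$\eta(t)=\sqrt2\,c\lambda^{-\sigma}\cos\lambda t,\qquad\beta=-c^2\lambda^{-2\sigma},$$
choosing the initial values so that both outputs are sinusoids. The outputs are $O(\lambda^{-\sigma-q})$. Taking $\lambda^{\sigma+q}=\sqrt n$ gives the lower bound $n^{-\sigma/(\sigma+q)}$ for $\beta$. Root-$n$ estimation is thus impossible when $\sigma<q$.

## 5. Examples

### 5.1. HIV dynamics

The model used by Xue, Miao and Wu (2010) is
$$x_1'=\beta_1-\beta_2x_1-\eta x_1x_3,\qquad x_2'=\eta x_1x_3-\beta_3x_2,\qquad x_3'=\beta_3\beta_4x_2-\beta_5x_3 .$$
The outputs are the total CD4 count $y_1=x_1+x_2$ and the viral load $y_2=x_3$. With all constants and initial values unknown, it is not identifiable [Martinelli (2022)]. Take $\beta_3>0$ as known, as Xue, Miao and Wu do in their numerical work, and leave everything else unknown. Elimination gives
$$y_1'=\beta_1-\beta_2y_1+\gamma(y_2'+\beta_5y_2),\qquad\gamma=\frac{\beta_2-\beta_3}{\beta_3\beta_4}.$$

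There are local solutions in which $y_2$ is quadratic and $y_1$ contains a term $\exp(-\beta_2t)$. The Wronskian of $1,y_1,y_2,y_2'$ is therefore nonzero in $\mathbb F$. Hence $\beta_1,\beta_2,\gamma,\gamma\beta_5$ are rational functions of output derivatives, and so are the remaining unknowns. Thus B1(a) holds, and (2.2) applies with $q=2$.

| Target | Minimax rate |
|---|---|
| Infection rate $\eta(t_0)$ | $n^{-s/(2s+5)}$ |
| Uninfected or infected cells | $n^{-(s+1)/(2s+5)}$ |
| Viral load | $n^{-(s+2)/(2s+5)}$ |
| $\beta_1,\beta_2,\beta_4,\beta_5$ | $n^{-1/2}$, attained efficiently |

In particular, no estimator of the infection rate attains the ordinary regression rate $n^{-s/(2s+1)}$.

### 5.2. An epidemic with unknown transmission and reporting

Let $x_1,\ldots,x_4$ count susceptible, exposed, infectious and hospitalized people, with
$$x_1'=-\eta_1x_1x_3,\quad x_2'=\eta_1x_1x_3-k_1x_2,\quad x_3'=k_1x_2-k_2x_3,\quad x_4'=k_3x_3-k_4x_4 .$$
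The initial state and the rates $k_i>0$ are known. We measure reported prevalence $y_1=\eta_2x_3$ and hospital occupancy $y_2=x_4$. If $x_1,x_3,\eta_2$ are positive, B1(b) holds and one can take $\mu=0$.

Transmission first appears in $y_1''$ and $y_2'''$. In $y_1''$ it is confounded with $\eta_2''$, so $\eta_1$ has $N_j=j+3$ and minimax rate $n^{-s/(2s+7)}$.

The reporting rate $\eta_2$ has $N_0=0$, $N_1=1$ and $N_j=j+1$ for $j\ge2$. Since $s>1$, its exponent is
$$\min\Big\{\frac{s}{2s+1},\frac{s+2}{2s+7}\Big\}=\frac{s+2}{2s+7}.$$
Although $\eta_2$ enters an output directly, its rate is set by the term $j=2$. Adding a prevalence survey $y_3=x_3$ raises the exponents of $\eta_1$ and $\eta_2$ to $s/(2s+5)$ and $s/(2s+1)$.

## 6. Discussion

For identifiable rational models with sufficiently smooth coefficients, the minimax rate of every unknown can be computed from the equations before data are collected. The same calculation shows whether an additional measurement would improve a rate. Penalized least squares attains these rates without the calculation being made.

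Some questions remain. The smoothness threshold has the right order in $L$ over the class of all models, but it is conservative for many individual models, and Remark 2 shows that different rates occur at low smoothness. When $m>1$ and part of the model is unidentifiable, Theorem 3.1 decides root-$n$ estimability but may only bracket the exponent. At a zero of $\Delta_{\theta_0}$, Theorem 4.2 proves near-optimality without identifying the exponent. We have not studied adaptation to unknown $\sigma$ or the cost of minimizing $\Xi_n$.

## Appendix: Proofs

**Algebraic relations.** For an identifiable target, $N_j\le r+j\le L$ when $j\le J$. Fix the following objects over $\mathbb R(x,\eta,\ldots,\eta^{(L)})$.

- **(I1)** For $j\le J$, an identity $d\varphi^{(j)}=c_j\,dx+\sum_{i\le N_j}p_{ji}\,dy^{(i)}$.
- **(I2)** For $j\le J$ with $N_j\ge0$, a linear functional $\alpha_j$ that vanishes on $\mathcal X+\mathcal Y_{N_j-1}$ and on $d\eta^{(l)}$ for $l>L$, but not on $d\varphi^{(j)}$. It exists by minimality of $N_j$. Let $j'\le j$ be the least index with $\alpha_j(d\varphi^{(j')})\ne0$, and normalize this value to one.
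- **(I3)** Bases of $\mathcal Y_r$ and $\mathcal Y_{J+e}$ consisting of differentials of output derivatives, each with a nonzero maximal Jacobian minor.
- **(I4)** If the model is identifiable, an expression for $(dx,d\eta)$ in terms of $dy,\ldots,dy^{(r)}$.

Under B1(b), choose $r$ to bound the order of the identity for $d\eta$ and of identities expressing the differentials of the unknown constants as elements of $\mathcal Y$. Again $J=r+1$ and $N_j\le r+j$. Substitution gives $(dx)'=A\,dx+\sum_{i\le r}B_i\,dy^{(i)}$. Set $C_r=0$ and $C_{i-1}=B_i+AC_i-C_i'$ for $i=r,\ldots,0$. Then
$$z=dx-\sum_{0\le i<r}C_i\,dy^{(i)}\qquad\text{satisfies}\qquad z'=Az+C_{-1}\,dy . \tag{A.1}$$
If $d\eta^{(l)}$, $l\ge0$, were the highest such differential in $z$, then $z'$ would involve $d\eta^{(l+1)}$, whereas the right side does not. Hence $z=Z\,dx$ for a matrix $Z$. These matrices have no poles along the solution at $\theta_0$. In this case the relations of this paragraph replace (I3) and (I4), and $L\ge2r+1$ is enlarged to cover all their coefficients.

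**Lemma 1.** *Under A1 or B1, $N_j-j\le\max(N_J-J,-1)$ for $j\ge J$. Hence $e$ and $\kappa$ are determined by $N_0,\ldots,N_J$. Under A1, $d\varphi^{(J)}\in\mathcal Y_{J+e}$.*

*Proof.* Under A1, (I1) gives $c_J\,dx\in\mathcal X\cap\mathcal Y\subset\mathcal Y_r$. Thus $d\varphi^{(J)}\in\mathcal Y_{\max(N_J,r)}\subset\mathcal Y_{J+e}$. Under B1(b), the same inclusion holds modulo $\operatorname{span}(z)\subset\mathcal X$. Differentiating $j-J$ times, with (A.1) in the second case, proves the inequality. The claim about $\kappa$ follows because $(s+j)/\{2(s+j)+2b+1\}$ increases with $j$ and decreases with $b$ for $b\ge0$. ∎

*Proof of Proposition 1.* For each $t$, the map from the perturbation to the jet of order $L+1$ at $t$ is a local diffeomorphism. Indeed, the polynomial determines the jet of $\eta$ bijectively, and $x(0)\mapsto x(t)$ is a local diffeomorphism. The map is jointly $C^1$ in $t$ and the perturbation.

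Let $\pi$ be an irreducible factor of $\Delta$, and let $Q$ be the common denominator of $f$. If $\pi$ divides $Q\pi'$, then $\pi$ satisfies a homogeneous linear ODE along each admissible solution. For almost every perturbation it is nonzero at $t=0$, and hence everywhere.

Otherwise $\{\pi=Q\pi'=0\}$ has codimension at least two. The perturbations whose jets meet this set are covered by countably many Lipschitz images of pieces of its product with $[0,1]$, so they form a null set. Thus, almost surely, every factor has only simple zeros, and the zeros of $\Delta_\theta$ have order at most $\deg\Delta$. ∎

**Analytic preliminaries.** Constants below are uniform in $n$ and $\theta\in\mathcal B(\zeta)$. The trajectories for $\mathcal B(\zeta)$ and $\Theta$ stay in a compact set free of poles. Outside a neighborhood of it, modify $f,h,\varphi$ to be smooth and compactly supported.

Gronwall's inequality and the algebra property of $H^i$, $i\ge1$, show that $\theta\mapsto x_\theta$ is smooth from $\mathbb H^i$ to $H^{i+1}$, with derivatives bounded on bounded sets. The same holds for $y_\theta$ and $\varphi_\theta=\varphi(x_\theta,\eta)$, with values in $H^i$. In particular, on bounded subsets of $\mathbb H^1$,
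$$\|y_{\theta+v}-y_\theta-T_\theta v\|_1+|\Phi(\theta+v)-\Phi(\theta)-\ell_\theta(v)|\lesssim\|v\|_1^2 . \tag{A.2}$$
For $v=(\delta\xi,\delta\eta)$, write $\delta x,\delta y,\delta\varphi$ for the first variations. Any relation among differentials holds for the corresponding variations wherever its coefficients have no poles. This uses only the equation $\delta x'=f_x\delta x+f_\eta\delta\eta$.

The Riemann sum bound $\big||g|_n^2-\|g\|_0^2\big|\le2n^{-1}\|g\|_0\|g\|_1$ gives
$$\|T_\theta v\|_0\lesssim n^{-1/2}\|v\|_{n,\theta},\qquad n\|T_\theta v\|_0^2=n|T_\theta v|_n^2+O(n^{-1/2})\|v\|_{n,\theta}^2 . \tag{A.3}$$

By interpolation, $\mathcal B(\zeta)$ shrinks to $\theta_0$ in $\mathbb H^{\sigma-1}$ as $\zeta\to0$. Under A3 we may therefore assume that $|\Delta_\theta|$ is bounded below on $I$. The coefficients of our relations are then bounded in $H^{\sigma-L}(I)\subset C^L(I)$.

Taylor's formula and the vanishing moments give, for $j\le J$,
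$$\begin{aligned}|\langle w,\bar W^{[j]}_\lambda\rangle|&\lesssim\lambda^{1/2-i}\|w\|_i&&(1\le i\le\sigma+1),\\ |\langle w,W_\lambda\rangle-w(t_0)|&\lesssim\lambda^{1/2-i}\|w\|_i&&(1\le i\le\sigma+J).\end{aligned} \tag{A.4}$$
For $i\le L$ and $p$ bounded in $C^L(I)$, integration by parts gives
$$\langle w,\bar W_\lambda\rangle=(-\lambda)^{-j}\langle w^{(j)},\bar W^{[j]}_\lambda\rangle,\qquad|\langle p\,g^{(i)},\bar W^{[j]}_\lambda\rangle|\lesssim\lambda^{i+1/2}\|g\|_0 . \tag{A.5}$$
The last bound also holds for $W_\lambda$.

**Lemma 2.** *Assume A2, A3 and either A1 or B1. Then $\mathcal R_n(\mathcal B)\gtrsim n^{-\kappa}$ for every admissible $\mathbb H^\sigma$-neighborhood $\mathcal B$ of $\theta_0$.*

*Proof.* By Le Cam's two-point argument, it suffices to find two parameters with $|y_\theta-y_{\theta'}|_n\lesssim n^{-1/2}$ and $|\Phi(\theta)-\Phi(\theta')|\gtrsim n^{-\kappa}$. By A3, the derivative of $\Phi$ is nonzero at some interior point. A step of length $n^{-1/2}$ from that point settles the case $\kappa=1/2$.

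Otherwise take $j\le J$ attaining (2.1), so that $N_j\ge j$. Choose a smooth interior point $\theta$ with $\Delta_\theta(t_0)\ne0$. Let $a_l(\tau)$ be the value of $\alpha_j(d\eta^{(l)})$ along its solution, multiplied by a smooth cutoff that equals one near $t_0$ and is supported where $\Delta_\theta\ne0$. Define smooth kernels on $[0,1]^2$ by
$$U(t,\tau)=\sum_{l\le L}a_l(\tau)\frac{(t-\tau)^l}{l!},\qquad\partial_tX=f_xX+f_\eta U,\qquad X(\tau,\tau)=0,$$
and put $K_y=h_xX+h_\eta U$ and $K_\varphi=\varphi_xX+\varphi_\eta U$.

For fixed $\tau$, the pair $(X,U)$ solves the variational equation, and its jet at $t=\tau$ is given by $\alpha_j$. By (I2),
$$K_y=O(|t-\tau|^{N_j}),\qquad K_\varphi=\frac{(t-\tau)^{j'}}{j'!}+O(|t-\tau|^{j'+1})\quad\text{for }\tau\text{ near }t_0 . \tag{A.6}$$

We superpose these variations with an oscillating weight. Let $M=L+1$, and choose $\chi\in C_c^\infty(-1,1)$ with $\chi^{(M-1-j')}(0)=1$. Put
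$$w(\tau)=\lambda^{1-s}\chi^{(M)}\{\lambda(\tau-t_0)\},\qquad\delta\eta(t)=\int_0^tU(t,\tau)w(\tau)\,d\tau,\qquad v=(0,\delta\eta).$$
Then $\delta x,\delta y,\delta\varphi$ are given by the same integral with kernels $X,K_y,K_\varphi$. For any smooth kernel $\mathsf K$, integrating by parts $M$ times yields
$$\int_0^t\mathsf K(t,\tau)w(\tau)\,d\tau=\sum_{i<M}\lambda^{-s-i}\,[(-\partial_\tau)^i\mathsf K](t,t)\,\chi^{(M-1-i)}\{\lambda(t-t_0)\}+E(t),$$
where $\|E^{(l)}\|_\infty\lesssim\lambda^{l-s-M}$ for each $l$. With (A.6), this gives
$$\|v\|_\sigma\lesssim1,\qquad\|v\|_1\lesssim\lambda^{1-\sigma},\qquad\|\delta y\|_0\lesssim\lambda^{-\sigma-N_j},\qquad\delta\varphi(t_0)\sim\lambda^{-s-j'} .$$

Take $\lambda^{\sigma+N_j}=\sqrt n$. Since $\sigma>N_j+2$, we have $\|v\|_1^2=o(n^{-1/2})$. For a small fixed $c$, the point $\theta+cv$ lies in $\mathcal B$. By (A.2) and the Riemann sum bound, its output differs from $y_\theta$ by $O(n^{-1/2})$ in $|\cdot|_n$. Its target differs from $\Phi(\theta)$ by at least a constant times $\lambda^{-s-j}=n^{-\kappa}$. ∎

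*Proof of Theorem 3.1.* Lemma 2 gives the lower bounds.

The functions in either basis in (I3) extend to local coordinates near the jet of $\theta_0$ at $t_0$. Since $d\varphi\in\mathcal Y_r$ and $d\varphi^{(J)}\in\mathcal Y_{J+e}$, the functions $\varphi$ and $\varphi^{(J)}$ do not depend on the added coordinates. This proves (3.2) on $I$, for large $\lambda_0$ and small $\zeta$.

By (A.5) and $\bar W_\lambda=W_{2\lambda}-W_\lambda$, we have $\Gamma(y_\theta)=\langle\varphi_\theta,W_{\lambda_1}\rangle$. By (A.4), this differs from $\Phi(\theta)$ by $O(\lambda_1^{-s})$. If $e\ge0$, then $a\le J$ and $\varphi^{(a)}$ depends only on $(x,\eta)$. In that case $\varphi_\theta$ is bounded in $H^{\sigma+a}$, and the error is $O(\lambda_1^{-s-a})$.

For $i\le L+1$ and $t\in I$, the Gaussian variable $(\hat y-y_\theta)^{(i)}(t)$ has mean $O(\Lambda^{i-s}+\Lambda^i/n)=O(\Lambda^in^{-1/2})$ and standard deviation $O(\Lambda^{i+1/2}n^{-1/2})$. Sobolev embedding gives
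$$\big(E\|\hat y-y_\theta\|_{C^L(I)}^4\big)^{1/2}\lesssim\Lambda^{2L+3}/n=o(n^{-1/2}).$$
The weights in $\Gamma$ have bounded total $L^1$ norm. Taylor expansion and (A.5) therefore give
$$\Gamma(\hat y)-\Gamma(y_\theta)=\langle\psi,\hat y-y_\theta\rangle+O(\|\hat y-y_\theta\|_{C^L(I)}^2),\qquad\|\psi\|_0\lesssim1+\lambda_1^{e+1/2},$$
with $\psi$ nonrandom and supported in $I$. The linear term has mean $O(n^{-1/2}\|\psi\|_0)$. By Young's convolution inequality, its variance is $O(\|\psi\|_0^2/n)$. Substituting $\lambda_1$ completes the proof. ∎

From now on assume B1 and B2. Put $k=L+\mu+1$, so that $\sigma\ge2k+5$.

**Lemma 3.** *For $\theta\in\mathcal B(\zeta)$, every variation satisfies, on $[0,1]$,*
$$\Delta_\theta\cdot(\delta x,\delta\eta)=\sum_{i\le r}P_i\,\delta y^{(i)}+w,\qquad\|w\|_\infty\lesssim\|\delta y\|_0,$$
*where the matrices $P_i$ are bounded in $C^L$.*

*Proof.* Under B1(a), this is (I4) multiplied by $\Delta$, with $w=0$.

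Under B1(b), integrate the relations for the constants against a bump supported where $\Delta_\theta$ is bounded away from zero. Integration by parts gives $|\delta x(0)|\lesssim\|\delta y\|_0$. The variation corresponding to $z=Z\,dx$ thus starts at size $O(\|\delta y\|_0)$. By (A.1) and Gronwall's inequality, it remains of that size. The definition of $z$ and the identity in B1(b) give the result. ∎

**Lemma 4.** *For $\rho\in\{\sigma-2,\sigma\}$ and $\theta\in\mathcal B(\zeta)$,*
$$\|v\|_1\lesssim\|T_\theta v\|_0^{1-k/\rho}\|v\|_\rho^{k/\rho}. \tag{A.7}$$

*Proof.* We first divide by $\Delta_\theta$. This function is bounded in $H^{\mu+1}$, and $\sum_{i\le\mu}|\Delta_\theta^{(i)}|$ is bounded below. On an interval $I_1$ of small length $b$, its Taylor polynomial of degree $\mu$ has supremum at least $cb^\mu$, and the remainder is $O(b^{\mu+1/2})$. By Markov's inequality for polynomials, $|\Delta_\theta|\ge c'b^\mu$ on a subinterval $I_2$ of length $c'b$.

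Taylor approximation and the equivalence of norms on polynomials give, for $u\in H^\rho$,
$$\|u\|_{L^2(I_1)}\lesssim\|u\|_{L^2(I_2)}+b^\rho\|u^{(\rho)}\|_{L^2(I_1)} .$$
Summing squares over a partition yields $\|u\|_0\lesssim b^{-\mu}\|\Delta_\theta u\|_0+b^\rho\|u\|_\rho$. Optimizing $b$ gives
$$\|u\|_0\lesssim\|\Delta_\theta u\|_0^{\rho/(\rho+\mu)}\|u\|_\rho^{\mu/(\rho+\mu)} .$$

Normalize $\|v\|_\rho=1$ and take $u=(\delta x,\delta\eta)$. Lemma 3 and interpolation give $\|\Delta_\theta u\|_0\lesssim\|\delta y\|_0^{1-L/\rho}$ and $\|v\|_1\lesssim\|u\|_0^{1-1/\rho}$. The product of the three exponents is at least $1-k/\rho$, and $\|\delta y\|_0\lesssim1$. ∎

Two consequences will be used. First, by (A.3),
$$\|v\|_1\lesssim n^{-1/2+k/(2\sigma)}\|v\|_{n,\theta}=o(n^{-1/4})\|v\|_{n,\theta}. \tag{A.8}$$
Second, take $\rho=\sigma-2$, so that $2(1-k/\rho)>1$. If $\|v\|_\rho\lesssim1$ and $\|v\|_1$ is small enough, the remainder in (A.2) can be absorbed into the left side of (A.7). Hence
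$$\|v\|_1\lesssim\|y_{\theta+v}-y_\theta\|_0^{1-k/\rho}. \tag{A.9}$$

**Lemma 5.** *If $\Delta_{\theta_0}(t_0)\ne0$, then $\sup_{\theta\in\mathcal B(\zeta)}\omega_n(\theta)\lesssim n^{-\kappa}$.*

*Proof.* Let $\|v\|_{n,\theta}\le1$. Then
$$\|\delta y\|_0\lesssim n^{-1/2},\qquad\|\delta x\|_{\sigma+1}+\|\delta\varphi\|_\sigma\lesssim1,\qquad\|\delta x\|_\infty\lesssim n^{-1/4}.$$
Decompose
$$\delta\varphi(t_0)=\langle\delta\varphi,W_{\lambda_0}\rangle+\sum_\lambda b_\lambda,\qquad b_\lambda=\langle\delta\varphi,\bar W_\lambda\rangle .$$
The first term is $O(n^{-1/2})$, by Lemma 3 and (A.5). Define
$$F_j=n^{-1/2}\lambda^{N_j-j+1/2},\qquad G_j=\lambda^{-s-j}.$$
By (A.4), $|b_\lambda|\lesssim G_0$, so the scales above $n^{1/(2s)}$ contribute $O(n^{-1/2})$. At the other scales we claim that
$$|b_\lambda|\lesssim F_j+G_{j+1}\quad(j\le J),\qquad|b_\lambda|\lesssim F_J+n^{-1/2}\lambda^{-1/2}. \tag{A.10}$$

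To prove this, insert (I1) into $b_\lambda=(-\lambda)^{-j}\langle\delta\varphi^{(j)},\bar W^{[j]}_\lambda\rangle$. By (A.5), the output terms contribute $O(F_j)$. The coefficient $c_j$ may be rougher than $\delta x$, so we replace it by its Taylor polynomial $\bar c_j$ at $t_0$, of degree $\sigma-L-1$. Then $\|\bar c_j\delta x\|_{\sigma+1}\lesssim1$, and $|c_j-\bar c_j|\lesssim\lambda^{L-s}$ on the support of the kernel. Therefore
$$|\langle c_j\delta x,\bar W^{[j]}_\lambda\rangle|\lesssim\lambda^{-s-1}+\lambda^{L-s}n^{-1/4}\lesssim\lambda^{-s-1},$$
because $\lambda^{L+1}\le n^{(L+1)/(2s)}\le n^{1/4}$. This proves the first bound in (A.10). For the second, estimate the same term by Lemma 3 and (A.5). With $j=J=r+1$, its contribution is $O(\lambda^{-J}\lambda^{r+1/2}n^{-1/2})$, as required.

If $F_j>G_j$ for some $j\le J$, take the first such $j$ and use $|b_\lambda|\lesssim F_{j-1}+G_j$, where $F_{-1}=0$. Otherwise use the second bound in (A.10). In both cases,
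$$|b_\lambda|\lesssim n^{-1/2}\lambda^{-1/2}+\sum_{j\le J}\min(F_j,G_j).$$
If $N_j<j$, then $\sum_\lambda F_j\lesssim n^{-1/2}$. If $N_j\ge j$, then $F_j$ increases and $G_j$ decreases geometrically in the scale, and they cross at $\lambda=n^{1/(2s+2N_j+1)}$. The sum of their minima is $O(n^{-(s+j)/(2s+2N_j+1)})$. ∎

Let $g_\theta$ be the Riesz representer of $\ell_\theta$ for the norm $\|\cdot\|_{n,\theta}$. Put
$$m_\theta=-R^{-2}\langle\theta,g_\theta\rangle_\sigma,\qquad s_\theta^2=n|T_\theta g_\theta|_n^2 .$$
Then
$$\omega_n(\theta)^2=\ell_\theta(g_\theta)=s_\theta^2+R^{-2}\|g_\theta\|_\sigma^2 . \tag{A.11}$$

**Lemma 6.** *Assume also B3. Uniformly for $\theta\in\mathcal B(\zeta)$, the error $\hat\Phi_n-\Phi(\theta)$ is the sum of an $N(m_\theta,s_\theta^2)$ variable and a remainder with root mean square $o\{\omega_n(\theta)+n^{-1/2}\}$.*

*Proof.* Let $\nu(g)=n^{-1/2}\sum_i\varepsilon_i^{\mathsf T}g(i/n)$. This is a Gaussian element of $(H^1)^*$ with bounded second moment. By Gaussian concentration, its norm is at most $\log n$ outside an event of probability $o(1/n)$. Since $\Phi$ is bounded on $\Theta$, we may discard that event, as well as the exceptional event in the definition of $\hat\theta_n$.

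Put $\rho=\sigma-2$ and
$$d_n=n^{-\rho/(2\rho+2)}\log n,\qquad u_n=n^{-(\rho-k)/(2\rho+2)}\log n .$$
Since $\rho\ge2k+3$, we have $nd_nu_n^2\to0$, and hence $\sqrt n\,u_n^2\log n\to0$.

*Localization.* Let $\hat v=\hat\theta_n-\theta$ and $g=y_{\hat\theta_n}-y_\theta$, so that $\|g\|_\rho\lesssim1$. Comparing $\Xi_n(\hat\theta_n)$ with $\Xi_n(\theta)$ and interpolating gives
$$n\|g\|_0^2\lesssim\sqrt n\,(\log n)\|g\|_0^{1-1/\rho}+1 .$$
Hence $\|g\|_0+|g|_n\lesssim d_n$. By B3, $\Theta$ is compact in $\mathbb H^1$, and its points with outputs near $y_{\theta_0}$ are near $\theta_0$. Thus (A.9) applies for small $\zeta$ and large $n$. With (A.2), it gives
$$\|\hat v\|_1\lesssim u_n,\qquad|T_\theta\hat v|_n\lesssim d_n . \tag{A.12}$$

*The linearized problem.* Let $\tilde v$ minimize, over $\mathbb H^\sigma$,
$$\tilde\Xi(v)=n|T_\theta v|_n^2-2\sqrt n\,\nu(T_\theta v)+R^{-2}\|\theta+v\|_\sigma^2 .$$
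It is the representer of $v\mapsto\sqrt n\,\nu(T_\theta v)-R^{-2}\langle\theta,v\rangle_\sigma$. Interpolation and (A.3) give $\|T_\theta v\|_1\lesssim n^{-1/2+1/(2\sigma)}\|v\|_{n,\theta}$. Therefore
$$\|\tilde v\|_{n,\theta}\lesssim n^{1/(2\sigma)}\log n .$$
By (A.8), $\tilde v$ also satisfies (A.12). Interpolating between $\mathbb H^1$ and $\mathbb H^\sigma$ gives
$$\|\tilde v\|_{\sigma-2}\lesssim n^{(2k-1-\sigma)/\{2\sigma(\sigma-1)\}}\log n\to0 .$$
Thus $\theta+\tilde v\in\Theta$ for small $\zeta$ and large $n$.

*Comparison.* For $v\in\{\hat v,\tilde v\}$, (A.2) and (A.12) give
$$\Big|\Xi_n(\theta+v)-\sum_i|\varepsilon_i|^2-\tilde\Xi(v)\Big|\lesssim\sqrt n\,u_n^2\log n+nd_nu_n^2+nu_n^4\to0 .$$
It follows that $\|\hat v-\tilde v\|_{n,\theta}^2=\tilde\Xi(\hat v)-\tilde\Xi(\tilde v)=o(1)$. Using (A.2) once more,
$$\hat\Phi_n-\Phi(\theta)=\ell_\theta(\tilde v)+o\{\omega_n(\theta)+n^{-1/2}\}.$$
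Finally, $\ell_\theta(\tilde v)=\sqrt n\,\nu(T_\theta g_\theta)+m_\theta$ has law $N(m_\theta,s_\theta^2)$. ∎

*Proof of Theorem 4.1.* Since $\|\theta\|_\sigma$ is bounded on $\mathcal B(\zeta)$, (A.11) gives $m_\theta^2+s_\theta^2\lesssim\omega_n(\theta)^2$. Lemmas 5 and 6 give the upper bound, and Lemma 2 gives the lower bound. ∎

*Proof of Theorem 4.2.* Since $\ell_{\theta_0}\ne0$, we have $\omega_n\gtrsim n^{-1/2}$. If $\|\theta-\theta_0\|_1\le n^{-1/4}$, then (A.8) gives
$$\sqrt n\,|(T_\theta-T_{\theta_0})v|_n+\sqrt n\,|(\ell_\theta-\ell_{\theta_0})(v)|\lesssim n^{1/4}\|v\|_1=o(\|v\|_{n,\theta_0}).$$
Hence $\omega_n(\theta)/\omega_n\to1$, uniformly over these $\theta$.

For $\theta\in\mathcal B_n$, the vectors $g_\theta/\omega_n$ are bounded in $\mathbb H^\sigma$ and tend to zero in $\mathbb H^1$, by (A.8). Along any sequence of such $\theta$, they therefore tend weakly to zero in $\mathbb H^\sigma$. Uniformly on $\mathcal B_n$,
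$$m_\theta=-R^{-2}\langle\theta-\theta_0,g_\theta\rangle_\sigma+o(\omega_n). \tag{A.13}$$
Thus $|m_\theta|\le R^{-1}\|g_\theta\|_\sigma+o(\omega_n)$. Lemma 6 and (A.11) prove the upper bound in (i).

At $\theta_0$, (A.13) gives $m_{\theta_0}=o(\omega_n)$, while $s_{\theta_0}\le\omega_n$. Also $\omega_n(\hat\theta_n)/\omega_n\to1$ in probability, by (A.12). This proves (iii).

For the lower bound in (i), we use the bounded normal mean inequality [Donoho, Liu and MacGibbon (1990)]: the minimax mean squared error for $u\in[-b,b]$, from one $N(u\tau,1)$ observation, is at least $0.8\,b^2/(1+b^2\tau^2)$.

Write $g=g_{\theta_0}$, $v=Rg/\|g\|_\sigma$ and $\tau=\sqrt n\,|T_{\theta_0}v|_n$. By (A.11), $\ell_{\theta_0}(v)^2=\omega_n^2(1+\tau^2)$. Fix $C>0$ and consider $\theta_0+uv$ for $|u|\le b=\min(1,C/\tau)$. Here $\|uv\|_{n,\theta_0}^2\le1+C^2$, so $\|uv\|_1=o(n^{-1/4})$ and the family lies in $\mathcal B_n$.

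By (A.2), its laws are within $o(1)$ in total variation of the linearized laws, for which an $N(u\tau,1)$ statistic is sufficient. The target equals $\Phi(\theta_0)+u\ell_{\theta_0}(v)+o(\omega_n)$ and ranges over an interval of length $O(\omega_n)$. Projecting estimators onto this interval makes the normalized loss bounded, so the approximation costs only $o(\omega_n^2)$. Consequently,
$$\omega_n^{-2}\mathcal R_n(\mathcal B_n)^2\ge0.8\,\frac{(1+\tau^2)b^2}{1+b^2\tau^2}-o(1)\ge0.8\,\frac{C^2}{1+C^2}-o(1).$$
Let $C\to\infty$.

For (ii), (A.3) and monotone convergence give $n\omega_n^2\to V$. If $V<\infty$, then
$$\omega_n^4=\ell_{\theta_0}(g)^2\le V\|T_{\theta_0}g\|_0^2=\frac Vn\{s_{\theta_0}^2+o(\omega_n^2)\}.$$
Together with $s_{\theta_0}\le\omega_n$, this yields $ns_{\theta_0}^2\to V$. Since $m_{\theta_0}=o(\omega_n)$, Lemma 6 gives the normal limit.

If $e<0$ and $\Delta_{\theta_0}(t_0)\ne0$, Lemma 5 shows that $V<\infty$. A constant parameter has $e=-1$ and does not depend on $t_0$, so $t_0$ may be chosen with $\Delta_{\theta_0}(t_0)\ne0$. ∎
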